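\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{A barrier construction for the two-component radial Gross-Pitaevskii system with a large coupling parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casteras and Sourdis proved that a non-degenerate radial solution, with one sign change, of the segregated limit of the two-component Gross-Pitaevskii system generates positive solutions of the system for large coupling. We give a short proof based on explicit barriers, the scalar maximum principle and Schauder's theorem. The system is never linearized, and no separate non-degeneracy of the two nodal parts is needed. We also show that the estimate near the interface must contain an explicit translation, which the original statement omits.
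\end{abstract}

\noindent{\bf AMSC}: 34B15, 34E20, 35J57

\section{Introduction}

\subsection{The problem}
Standing waves of two mutually repelling Bose-Einstein condensates are described by solutions with positive components of
\begin{equation}\label{sys}
\Delta u=f(u)+guv^2,\quad \Delta v=h(v)+gvu^2\quad\text{in }\Omega;\qquad u=v=0\quad\text{on }\partial\Omega,
\end{equation}
where $f(0)=h(0)=0$. We study radial solutions for $g\gg1$. The domain is an annulus $\{a<|x|<b\}\subset\R^N$ or a ball $\{|x|<b\}$, and in the second case we put $a=0$.

\subsection{Known results}
As $g\to+\infty$, bounded families of solutions segregate \cite{NTTV}, and the limit $w$ of $u-v$ satisfies
\begin{equation}\label{lim}
\Delta w=f(w^+)-h(-w^-)\quad\text{in }\Omega;\qquad w=0\quad\text{on }\partial\Omega,
\end{equation}
see \cite{DWZ}. Here $w^+=\max(w,0)$ and $w^-=\min(w,0)$. The transition between the components takes place on the scale $g^{-1/4}$ and is governed by
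\begin{equation}\label{UV}
U''=UV^2,\qquad V''=VU^2\qquad\text{in }\R,
\end{equation}
see \cite{SZ}. By \cite{BLWZ,BTWW}, for each $\psi_0>0$ this system has exactly one solution with positive components such that $V(t)=U(-t)$ and $U'(+\infty)=\psi_0$. It satisfies
\begin{equation}\label{asym}
U(t)=\psi_0t+k+O(e^{-ct^2}),\qquad V(t)=O(e^{-ct^2})\qquad\text{as }t\to+\infty,
\end{equation}
and $k>0$ by \cite{AS}. These are the only facts about (\ref{UV}) that we quote.

\subsection{The converse problem}
Conversely, one may ask which solutions of (\ref{lim}) arise as such limits. Variational answers for cubic nonlinearities were given in \cite{WW,D}. For the related Lotka-Volterra system, non-degeneracy of $w$ is sufficient \cite{DD}.

The work closest to ours is that of Casteras and Sourdis \cite{CS}. They treated radial $w$ with one sign change, assuming that $f,h\in C^{3,1}$ and that $w$, $w^+$ and $-w^-$ are all non-degenerate. Their proof matches inner and outer expansions to third order, inverts the linearized system in weighted spaces by a blow-up argument, and concludes with a contraction and a separate proof of positivity. Planar domains were treated in \cite{KPV}, also by gluing and under the same three non-degeneracy conditions. The linear estimate of \cite{CS} was extended to general domains in \cite{S}.

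\subsection{Main result}
Let $w$ be a radial solution of (\ref{lim}) that changes sign exactly once, at $r=r_0$. Interchanging the components if necessary, we assume that $w<0$ in $(a,r_0)$ and $w>0$ in $(r_0,b)$. We take $(U,V)$ as above with $\psi_0=w'(r_0)>0$. Fix nontrivial radial solutions $y,z$ of
\[
\Delta y=f'(w)y\ \text{ in }(r_0,b),\qquad \Delta z=h'(-w)z\ \text{ in }(a,r_0),
\]
with $y(b)=0$, and with $z(a)=0$ for the annulus or $z'(0)=0$ for the ball. Put
\[
(y_0,y_1)=(y,y')(r_0),\qquad (z_0,z_1)=(z,z')(r_0),\qquad \gamma=\frac{N-1}{6r_0}.
\]
One calls $w$ \emph{non-degenerate in the radial class} if the linearization of (\ref{lim}) at $w$ has no nontrivial radial function in its kernel. Such a function would consist of multiples of $y$ and $z$ joined in a $C^1$ way at $r_0$. So non-degeneracy means that $y_1z_0-y_0z_1\neq0$, and then we can define
\begin{equation}\label{xi0}
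\xi_0=\frac{k}{\psi_0}\,\frac{y_1z_0+y_0z_1+4\gamma y_0z_0}{y_1z_0-y_0z_1}.
\end{equation}

\begin{thm}\label{thm}
Let $\Omega$ be a ball or an annulus in $\R^N$, $N\geq1$, and let $f,h\in C^{1,1}_{loc}[0,\infty)$ vanish at $0$. Let $w$ be as above and non-degenerate in the radial class. Then, for all large $g$, problem (\ref{sys}) has a radial solution $(u_g,v_g)$ with positive components such that
\begin{equation}\label{global}
\|u_g-w^+\|_{L^\infty(\Omega)}+\|v_g+w^-\|_{L^\infty(\Omega)}\leq Cg^{-\frac14},
\end{equation}
with $C$ independent of $g$. Moreover, uniformly for $|r-r_0|\leq g^{-1/6}$,
\begin{equation}\label{inner}
\begin{aligned}
u_g(r)&=g^{-\frac14}U\big(g^{\frac14}(r-r_0)-\xi_0\big)+O\big(g^{-\frac12}+(r-r_0)^2\big),\\
v_g(r)&=g^{-\frac14}V\big(g^{\frac14}(r-r_0)-\xi_0\big)+O\big(g^{-\frac12}+(r-r_0)^2\big).
\end{aligned}
\end{equation}
\end{thm}

Compared with \cite[Theorem 1.1]{CS}, we need less regularity, we drop the non-degeneracy of $w^+$ and $-w^-$ (that is, $y_0z_0\neq0$), and our interval in (\ref{inner}) is larger than their $|r-r_0|\leq(\ln g)g^{-1/4}$.

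There is one further difference. In the arXiv version of \cite{CS}, estimate (\ref{inner}) is printed without $\xi_0$, although the solution constructed there does carry a translation of this order. If $\xi_0=0$, Theorem \ref{thm} gives the printed statement. If $\xi_0\neq0$, the printed statement is false. We prove this in Section \ref{secshift}, and give an example with $\xi_0\ne0$ that satisfies all the hypotheses of \cite{CS}.

\subsection{Method of proof}
Put $\e=g^{-1/4}$. We let the scaling parameter of $(U,V)$ vary with $r$, and consider
\[
\big(\e\sigma'U(\sigma/\e),\ \e\sigma'V(\sigma/\e)\big),\qquad \sigma=\sigma(r)\text{ a quadratic polynomial}.
\]
For such a pair the terms containing $g$ cancel exactly. The remainder is essentially a multiple of $(U',V')$, whose sign we can choose through $\sigma''$. Since $U'>0>V'$, this gives barriers on $|r-r_0|\leq\e^{2/3}$ that are only $O(\e^2)$ apart. Outside this interval the dominant component is obtained from an initial value problem. One application of Schauder's theorem then solves the equations between the barriers and joins the pieces. Positivity comes with the construction. A Pohozaev identity finally locates the interface to order $\e^2$.

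The use of a free scaling and translation, fixed by a $4\times4$ matching system, is taken from \cite{AS,CS}. The order structure of (\ref{UV}) was exploited in \cite{BTWW}, and combining barriers with a fixed point theorem is classical for competitive systems \cite{Pao}. The substitution above is of Liouville-Green type, and our Pohozaev function is a two-component form of those in \cite{Y,SW}. We use no result of \cite{CS}, nor the linear non-degeneracy of $(U,V)$.

\subsection{Outline of the paper}
Section \ref{secapp} contains the approximate solutions and the barriers. In Section \ref{seclin} we solve two scalar linear problems between the barriers. Theorem \ref{thm} is proved in Section \ref{secfix}. Section \ref{secshift} concerns the translation $\xi_0$.

\subsection{Notation}
We write $r=|x|$ and
\[
\e=g^{-\frac14},\qquad \ell=\e^{\frac23},\qquad s=r-r_0,\qquad r_\pm=r_0\pm\ell,\qquad I=[r_-,r_+].
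\]
Thus $\ell^3=\e^2$ and $\ell^2\ll\e\ll\ell$. We always take $g$ large. The constants $c,C>0$, and those in $O(\cdot)$, are independent of $g$ and uniform for the parameters $\alpha,\beta,m,\xi$ below in bounded sets.

All solutions of (\ref{sys}) that we consider take values in $[0,\|w\|_\infty+1]$. So we may assume that $f,h\in C^{1,1}(\R)$ have compact support. Let $K$ be a Lipschitz constant for both. Then $f(u)=p(u)u$ and $h(v)=q(v)v$, with $p,q$ continuous and $|p|,|q|\leq K$.

By uniqueness for the initial value problem, all zeros of $w$ in $[a,b]$ are simple, and $w(0)\neq0$ in the case of the ball. We will also use that, on a subinterval of $I$ of length $\ell/2$,
\begin{equation}\label{interp}
\sup|\phi'|\leq C\big(\ell^{-1}\sup|\phi|+\ell\sup|\Delta\phi|\big).
\end{equation}
This follows from the mean value theorem and $(r^{N-1}\phi')'=r^{N-1}\Delta\phi$.

\section{Construction of the approximate solutions and the barriers}\label{secapp}

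\subsection{The outer approximate solution}
For $\alpha,\beta\in\R$, let
\[
u_{out}=w+\e\beta y\ \text{ on }[r_0,b],\qquad v_{out}=-w+\e\alpha z\ \text{ on }[a,r_0].
\]
Since $f',h'$ are Lipschitz, $\Delta u_{out}=f(u_{out})+O(\e^2)$ and $\Delta v_{out}=h(v_{out})+O(\e^2)$. By (\ref{lim}), $w''$ is Lipschitz near $r_0$ and $w''(r_0)=-6\gamma\psi_0$. Hence
\begin{equation}\label{outexp}
\begin{aligned}
u_{out}&=\psi_0(s-3\gamma s^2)+\e\beta(y_0+y_1s)+O(\e^2),&&0\leq s\leq\ell,\\
v_{out}&=-\psi_0(s-3\gamma s^2)+\e\alpha(z_0+z_1s)+O(\e^2),&&-\ell\leq s\leq0.
\end{aligned}
\end{equation}

\begin{lem}\label{lemout}
Let $r_1\in[r_0,r_+]$, and let $Q\in C[r_1,b]$ satisfy $Q=O(\e^2)$. Let $u$ be the solution of $\Delta u=f(u)+Qu$ on $[r_1,b]$ with the Cauchy data of $u_{out}$ at $b$. Then
\[
\|u-u_{out}\|_{C^1[r_1,b]}\leq C\e^2,\qquad u>0\ \text{ on }[r_+,b),
\]
and $u\in C^1[r_1,b]$ depends continuously on $(\beta,Q)$. The analogous statement holds on $[a,r_1]$, $r_1\in[r_-,r_0]$, for the solution of $\Delta v=h(v)+Qv$ with the Cauchy data of $v_{out}$ at $a$.
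\end{lem}

\begin{proof}
The difference $\phi=u-u_{out}$ has zero Cauchy data at $b$ and satisfies $|\Delta\phi|\leq C|\phi|+C\e^2$. Also $|\phi'(r)|\leq C\int_r^b|\Delta\phi|$. Gronwall's lemma gives the estimate, and in the same way the continuous dependence. On $[r_+,b]$ we have $|u-w|\leq C\e(b-r)$ and $w\geq c\ell(b-r)$, so $u>0$ for $r<b$.

For $v$ one uses $|\phi'(r)|\leq\int_a^r|\Delta\phi|$, which holds also when $a=0$. In that case positivity follows from $|v+w|\leq C\e$ and $-w\geq c\ell$ on $[0,r_-]$.
\end{proof}

\subsection{The inner approximate solution and its barriers}
By (\ref{UV}) and (\ref{asym}), $U$ is strictly convex, $0<U'<\psi_0$, and $U,U'=O(e^{-ct^2})$ as $t\to-\infty$. We claim that
\begin{equation}\label{UU}
U(t)\leq\big(U(0)^{-1}+|t|\big)U'(t),\qquad t\in\R.
\end{equation}
For $t\leq0$ we have $V\geq U(0)$. So $(U')^2-U(0)^2U^2$ is nondecreasing there, and it vanishes at $-\infty$; thus $U\leq U'/U(0)$. For $t\geq0$, convexity gives $U(t)\leq U(0)+tU'(t)$, while $U(0)\leq U'(0)/U(0)\leq U'(t)/U(0)$. This proves (\ref{UU}).

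For $m,\xi,\lambda\in\R$, we define on $I$
\begin{gather*}
\sigma_\lambda=(1+\e m)s-\e\xi-\gamma s^2+\lambda\ell(6\ell^2-s^2),\\
u_\lambda=\e\sigma_\lambda'\,U(\sigma_\lambda/\e),\qquad v_\lambda=\e\sigma_\lambda'\,V(\sigma_\lambda/\e).
\end{gather*}
The inner approximate solution $(u_{in},v_{in})$ is the pair with $\lambda=0$. Uniformly for $|\lambda|\leq1/\ell$, we have
\begin{equation}\label{sigma}
\sigma_\lambda=s+O(\e),\qquad \sigma_\lambda'=1+O(\ell),\qquad \sigma_\lambda''=-2\gamma-2\lambda\ell=O(1).
\end{equation}
Consequently
\begin{equation}\label{tails}
u_\lambda,v_\lambda=O(\ell)\ \text{ on }I,\qquad
u_\lambda,u_\lambda'=O(g^{-2})\ \text{ if }s\leq-\tfrac\ell2,\qquad
v_\lambda,v_\lambda'=O(g^{-2})\ \text{ if }s\geq\tfrac\ell2.
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{lembar}
There is a constant $M>0$ such that, on $I$,
\begin{equation}\label{order}
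u_{-M}\leq u_{in}\leq u_M\leq u_{-M}+C\e^2,\qquad v_M\leq v_{in}\leq v_{-M}\leq v_M+C\e^2,
\end{equation}
and, for every function $P$ with $|P|\leq K+1$,
\begin{equation}\label{subsuper}
\begin{aligned}
-\Delta u_M+(gv_M^2+P)u_M&\geq0\geq-\Delta u_{-M}+(gv_{-M}^2+P)u_{-M},\\
-\Delta v_{-M}+(gu_{-M}^2+P)v_{-M}&\geq0\geq-\Delta v_M+(gu_M^2+P)v_M.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $|\lambda|\leq1/\ell$, write $\sigma=\sigma_\lambda$, and evaluate $U,V$ and their derivatives at $\sigma/\e$. By (\ref{UU}), (\ref{sigma}) and symmetry,
\begin{equation}\label{key}
\e U\leq2\ell U',\qquad \e V\leq2\ell|V'|.
\end{equation}
Since $\sigma'''=0$,
\[
u_\lambda'=\e\sigma''U+(\sigma')^2U',\qquad u_\lambda''=3\sigma'\sigma''U'+\e^{-1}(\sigma')^3U'',
\]
and the last term equals $gv_\lambda^2u_\lambda$ by (\ref{UV}). Therefore
\[
\Delta u_\lambda-gv_\lambda^2u_\lambda=\Big(3\sigma''+\frac{N-1}{r}\sigma'\Big)\sigma'U'+\frac{N-1}{r}\sigma''\,\e U.
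\]
By (\ref{sigma}) and the definition of $\gamma$, the bracket equals $-6\lambda\ell+O(\ell)$. The same computation applies to $v_\lambda$. Using (\ref{key}), we obtain
\begin{align*}
-\Delta u_\lambda+(gv_\lambda^2+P)u_\lambda&=\big(6\lambda+O(1)\big)\ell\sigma'U',\\
-\Delta v_\lambda+(gu_\lambda^2+P)v_\lambda&=\big(6\lambda+O(1)\big)\ell\sigma'V',
\end{align*}
with $O(1)$ bounded independently of $\lambda$. As $U'>0>V'$, (\ref{subsuper}) holds for a large fixed $M$.

Next,
\[
\partial_\lambda u_\lambda=-2\ell s\,\e U+\ell(6\ell^2-s^2)\sigma'U'.
\]
By (\ref{key}), this lies between $(5\sigma'-4)\ell^3U'\geq0$ and $C\ell^3=C\e^2$. In the same way $-C\e^2\leq\partial_\lambda v_\lambda\leq0$. Integration in $\lambda$ gives (\ref{order}).
\end{proof}

\subsection{Matching the outer and inner approximate solutions}
Let $\sigma=\sigma_0$. By (\ref{asym}), up to errors $O(\e^2)$ we have $u_{in}=\psi_0\sigma\sigma'+\e k\sigma'$ for $s\geq\ell/2$, and $v_{in}=-\psi_0\sigma\sigma'+\e k\sigma'$ for $s\leq-\ell/2$. On $I$,
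\[
\sigma\sigma'=s-3\gamma s^2+\e\big(-\xi+2(m+\gamma\xi)s\big)+O(\e^2),\qquad \e\sigma'=\e(1-2\gamma s)+O(\e^2).
\]
Comparing with (\ref{outexp}), we find
\begin{equation}\label{match}
\begin{aligned}
u_{in}-u_{out}&=\e(\Phi_1+\Phi_2s)+O(\e^2),&&\ell/2\leq s\leq\ell,\\
v_{in}-v_{out}&=\e(\Phi_3+\Phi_4s)+O(\e^2),&&-\ell\leq s\leq-\ell/2,
\end{aligned}
\end{equation}
where $\Phi=(\Phi_1,\dots,\Phi_4)$ is the following affine function of $\zeta=(\alpha,\beta,m,\xi)$:
\begin{align*}
\Phi_1&=k-\psi_0\xi-\beta y_0,&\Phi_2&=2\psi_0m-2\gamma(k-\psi_0\xi)-\beta y_1,\\
\Phi_3&=k+\psi_0\xi-\alpha z_0,&\Phi_4&=-2\psi_0m-2\gamma(k+\psi_0\xi)-\alpha z_1.
\end{align*}
The equations $\Phi_1+\Phi_3=0$ and $\Phi_2+\Phi_4=0$ read
\[
\beta y_0+\alpha z_0=2k,\qquad \beta y_1+\alpha z_1=-4\gamma k.
\]
They determine $(\alpha,\beta)$, because $w$ is non-degenerate. Then $\Phi_1=\Phi_3$ gives $\xi=(\alpha z_0-\beta y_0)/(2\psi_0)$, which is the number $\xi_0$ in (\ref{xi0}), and $\Phi_2=0$ determines $m$. So $\Phi$ has exactly one zero $\zeta_0$, and is therefore a bijection of $\R^4$.

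The computation of $\xi$ involved only $\Phi_1$, $\Phi_3$ and $\Phi_2+\Phi_4$. Hence, for every $\zeta$,
\begin{equation}\label{xibound}
|\xi-\xi_0|\leq C\big(|\Phi_1|+|\Phi_3|+|\Theta|\big),
\end{equation}
where
\[
\Theta=\beta(y_1+2\gamma y_0)+\alpha(z_1+2\gamma z_0)=-(\Phi_2+\Phi_4)-2\gamma(\Phi_1+\Phi_3).
\]

\section{The scalar linear problems}\label{seclin}

Let $\omega=1+e^{-\kappa w^2}$, so that $1\leq\omega\leq2$. At the zeros of $w$ we have $-\Delta\omega=2\kappa(w')^2$. So we can fix first $\kappa$ and then $d>0$ such that $-\Delta\omega-K\omega\geq1$ wherever $|w|\leq d$. It follows that, for large $g$,
\begin{equation}\label{omega}
-\Delta\omega+P\omega\geq1\quad\text{if }P\geq-K\text{ everywhere and }P\geq cg\text{ where }|w|>d.
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[-\frac12,\infty)$. Let $\mathcal Z\subset\R^4$ be the closed unit ball centered at $\zeta_0$. For $\zeta\in\mathcal Z$ we put
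\begin{align*}
\underline u&=\chi(s/\ell)u_{-M}-\omega/g,&\overline u&=\chi(s/\ell)u_M+\omega/g&&\text{on }[a,r_+],\\
\underline v&=\chi(-s/\ell)v_M-\omega/g,&\overline v&=\chi(-s/\ell)v_{-M}+\omega/g&&\text{on }[r_-,b],
\end{align*}
where the products are extended by zero outside $I$. In $X=C[a,r_+]\times C[r_-,b]$ consider the set
\[
\mathcal S_\zeta=\{(u,v):\ \underline u\leq u\leq\overline u,\ \ \underline v\leq v\leq\overline v\}.
\]
By (\ref{tails}) and (\ref{order}), its elements satisfy
\begin{equation}\label{inS}
\begin{gathered}
u=u_{in}+O(\e^2),\quad v=v_{in}+O(\e^2)\quad\text{on }I,\\
u=O(1/g)\ \text{ if }s\leq-\ell/2,\qquad v=O(1/g)\ \text{ if }s\geq\ell/2.
\end{gathered}
\end{equation}

Given $(u,v)\in\mathcal S_\zeta$, let $u^*$ be the function given by Lemma \ref{lemout} on $[r_+,b]$ with $Q=gv^2=O(\e^4)$. Let $v^*$ be the corresponding function on $[a,r_-]$ with $Q=gu^2$. We extend $u$ to $(r_+,b]$ by $u^*$, and $v$ to $[a,r_-)$ by $v^*$; for now these extensions may have jumps. We then consider the uncoupled linear problems
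\begin{equation}\label{linear}
\begin{aligned}
\mathcal L_1\hat u&:=-\Delta\hat u+\big(gv^2+p(u)\big)\hat u=0\ \text{ in }D_1=\Omega\cap\{r<r_+\},&\hat u(r_+)&=u_{in}(r_+),\\
\mathcal L_2\hat v&:=-\Delta\hat v+\big(gu^2+q(v)\big)\hat v=0\ \text{ in }D_2=\Omega\cap\{r>r_-\},&\hat v(r_-)&=v_{in}(r_-),
\end{aligned}
\end{equation}
with zero data on the part of the boundary that lies in $\partial\Omega$.

\begin{prop}\label{prolin}
The problems (\ref{linear}) have unique solutions in $W^{2,N+1}\subset C^1$. They are radial, positive in $D_1$ and $D_2$ respectively, and $(\hat u,\hat v)\in\mathcal S_\zeta$. Moreover,
\begin{equation}\label{jumps}
\begin{aligned}
(\hat u-u^*)(r_+)&=\e(\Phi_1+\ell\Phi_2)+O(\e^2),&(\hat u-u^*)'(r_+)&=\e\Phi_2+O(\ell^2),\\
(\hat v-v^*)(r_-)&=\e(\Phi_3-\ell\Phi_4)+O(\e^2),&(\hat v-v^*)'(r_-)&=\e\Phi_4+O(\ell^2).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
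We treat $\hat u$; the proof for $\hat v$ is the same. The points of $D_1$ where $|w|>d$ lie outside $I$, and there $v=v^*=-w+O(\e)\geq d/2$. So $\mathcal L_1\omega\geq1$ by (\ref{omega}). Writing the unknown as $\omega$ times a new function, we obtain an operator with positive zeroth order coefficient. Hence $\mathcal L_1$ obeys the maximum principle, and the problem has a unique solution \cite[Ch.~9]{GT}. It is radial by uniqueness and positive by the strong maximum principle.

On $I$ we have $v\geq v_M-3/g$ and $|v|\leq v_{-M}+2/g$. Since $v^2\geq v_M^2+2v_M(v-v_M)$ and $v_{\pm M}=O(\ell)$, this gives
\[
gv_M^2-1\leq gv^2\leq gv_{-M}^2+1\quad\text{on }I.
\]
So (\ref{subsuper}) yields $\mathcal L_1u_M\geq0\geq\mathcal L_1u_{-M}$ on $I$. By (\ref{tails}), the terms produced by differentiating the cutoff are $O(\ell^{-2}g^{-2})=o(1/g)$, while $\mathcal L_1(\omega/g)\geq1/g$. Thus $\mathcal L_1\overline u\geq0\geq\mathcal L_1\underline u$ in $D_1$. On $\partial D_1$ we have $\underline u\leq\hat u\leq\overline u$ by (\ref{order}), and therefore also in $D_1$.

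Finally, for $\ell/2\leq s\leq\ell$ let
\[
\phi=\hat u-u_{out}-\e(\Phi_1+\Phi_2s).
\]
Then $\phi=O(\e^2)$ by (\ref{match}) and (\ref{inS}). On this interval $gv^2=O(1)$ and $\hat u,u_{out}=O(\ell)$, so the equations for $\hat u$ and $u_{out}$ give $\Delta\phi=O(\ell)$. By (\ref{interp}), $\phi'=O(\ell^2)$. Since $u^*=u_{out}+O(\e^2)$ in $C^1[r_+,b]$, the first line of (\ref{jumps}) follows.
\end{proof}

\section{The fixed point argument: Existence of a genuine solution}\label{secfix}

\begin{prop}\label{proex}
For all large $g$ there are $\zeta\in\mathcal Z$ and a radial solution $(u,v)$ of (\ref{sys}) with positive components that satisfies (\ref{inS}) and equals $(u^*,v)$ on $[r_+,b]$ and $(u,v^*)$ on $[a,r_-]$. Moreover, $\Phi_1(\zeta),\Phi_3(\zeta)=O(\e)$.
\end{prop}

\begin{proof}
For $(\zeta,\mathbf x)\in\mathcal Z\times X$, let $(u,v)\in\mathcal S_\zeta$ be obtained by truncating the two components of $\mathbf x$ pointwise to $[\underline u,\overline u]$ and $[\underline v,\overline v]$. Construct $u^*,v^*,\hat u,\hat v$ from $(u,v)$ as in Section \ref{seclin}, and set
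\begin{gather*}
\mathcal M=\e^{-1}\big((\hat u-u^*)(r_+),\ (\hat u-u^*)'(r_+),\ (\hat v-v^*)(r_-),\ (\hat v-v^*)'(r_-)\big),\\
T(\zeta,\mathbf x)=\big(\Phi^{-1}(\Phi(\zeta)-\mathcal M),\ (\hat u,\hat v)\big).
\end{gather*}
By (\ref{jumps}), $\mathcal M=\Phi(\zeta)+O(\e^{1/3})$. So the first component of $T$ is $\zeta_0+O(\e^{1/3})$, and $T$ maps the closed convex set $\mathcal Z\times X$ into itself.

Fix a large $g$. The barriers depend continuously on $\zeta$. By Lemma \ref{lemout}, $u^*,v^*\in C^1$ depend continuously on $(\zeta,\mathbf x)$. Hence so do the potentials of (\ref{linear}) in $L^\infty$, and the solutions $\hat u,\hat v$ in $W^{2,N+1}$. Thus $T$ is continuous. The potentials and $\hat u,\hat v$ are uniformly bounded, so by (\ref{linear}) $\hat u,\hat v$ are bounded in $C^1$, and the range of $T$ is precompact. Schauder's theorem \cite[Cor.~11.2]{GT} provides a fixed point.

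At this point $\mathbf x=(\hat u,\hat v)\in\mathcal S_\zeta$, so the truncation has no effect and $(u,v)=(\hat u,\hat v)$. Also $\mathcal M=0$, so the extensions of $u$ and $v$ by $u^*$ and $v^*$ are $C^1$. They satisfy (\ref{sys}) away from $r_\pm$, hence are $C^2$ and satisfy it everywhere. They are positive by Lemma \ref{lemout} and Proposition \ref{prolin}. Lastly, (\ref{jumps}) with $\mathcal M=0$ gives $\Phi_2,\Phi_4=O(\ell^2/\e)$, and then $\Phi_1,\Phi_3=O(\ell^3/\e+\e)=O(\e)$.
\end{proof}

\subsection{Locating the interface}
So far we only know that $\xi=\xi_0+O(\e^{1/3})$. The following lemma improves this.

\begin{lem}\label{lempoh}
Let $(u,v)$ be a radial solution of (\ref{sys}) with $u,v=O(\ell)$ on $I$, $u=O(1/g)$ for $s\leq-\ell/2$, and $v=O(1/g)$ for $s\geq\ell/2$. Suppose that, for some bounded $\alpha,\beta$, the Cauchy data of $u$ at $b$ and of $v$ at $a$ are those of $u_{out}$ and $v_{out}$. Then $\Theta=O(\e)$.
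\end{lem}

\begin{proof}
Let $\nu=(N-1)/3=2\gamma r_0$, and let $F,H$ be the primitives of $f,h$ that vanish at $0$. For any radial solution of the two equations in (\ref{sys}), put
\[
E=(u')^2+(v')^2-gu^2v^2-2F(u)-2H(v),\qquad D=uu'+vv',\qquad S=u^2+v^2.
\]
Then $F(u),H(v)=O(S)$, $S'=2D$, and
\[
E'=-\frac{6\nu}{r}\big((u')^2+(v')^2\big),\qquad D'=(u')^2+(v')^2+2gu^2v^2-\frac{3\nu}{r}D+O(S).
\]
In the derivative of
\[
J[u,v]=r^{4\nu}\Big(E+\frac{2\nu}{r}D+\frac{\nu(1-\nu)}{r^2}S\Big)
\]
the terms in $(u')^2+(v')^2$, in $gu^2v^2$ and in $D$ all cancel, leaving $J'=O(S)$ on $I$. So $J$ varies by $O(\ell^3)=O(\e^2)$ on any subinterval of $I$ where the solution is $O(\ell)$. In particular, $J[u,v](r_+)=J[u,v](r_-)+O(\e^2)$.

Let $\tilde u$ be given by Lemma \ref{lemout} on $[r_0,b]$ with $Q=0$. Then $(\tilde u,0)$ solves the same equations, and $\tilde u=O(\ell)$ on $[r_0,r_+]$. By that lemma, $u-\tilde u=O(\e^2)$ in $C^1[r_+,b]$. For $\ell/2\leq s\leq\ell$ we have $v=O(1/g)$ and so $\Delta v=O(\ell^2)$; thus $v'(r_+)=O(\e^2)$ by (\ref{interp}). Hence, up to errors $O(\e^2)$,
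\[
J[u,v](r_+)=J[\tilde u,0](r_+)=J[\tilde u,0](r_0)=r_0^{4\nu}\big(\psi_0^2+2\e\psi_0\beta(y_1+2\gamma y_0)\big).
\]
In the last step we used $(\tilde u,\tilde u')(r_0)=(\e\beta y_0,\psi_0+\e\beta y_1)+O(\e^2)$. In the same way,
\[
J[u,v](r_-)=r_0^{4\nu}\big(\psi_0^2-2\e\psi_0\alpha(z_1+2\gamma z_0)\big)+O(\e^2).
\]
Subtracting, we get $\Theta=O(\e)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\begin{proof}
Let $(u,v)$ be given by Proposition \ref{proex}. Lemma \ref{lempoh} applies to it, so $\xi=\xi_0+O(\e)$ by (\ref{xibound}). Therefore, on $I$,
\[
\sigma_0=s-\e\xi_0+O(\e^2+s^2),\qquad \sigma_0'=1+O(\e+|s|).
\]
Since $U'$ is bounded and $\e U(\sigma_0/\e)=O(\e+|s|)$, we obtain from (\ref{inS}) that
\[
u=u_{in}+O(\e^2)=\e U(s/\e-\xi_0)+O(\e^2+s^2)\quad\text{on }I,
\]
and likewise for $v$. This is (\ref{inner}), because $\ell=g^{-1/6}$.

The function $U(t)-\psi_0t^+$ is bounded, and $w^+=\psi_0s^++O(\ell^2)$ on $I$. So $u=w^++O(\e)$ on $I$. On $[r_+,b]$ we have $u=u^*=w+O(\e)$, and on $[a,r_-]$ we have $u=O(1/g)$. The same argument applies to $v$, which proves (\ref{global}).
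\end{proof}

\section{The translation cannot be omitted}\label{secshift}

This section is not needed for Theorem \ref{thm}. It justifies the correction described after its statement.

\begin{prop}\label{proshift}
Under the assumptions of Theorem \ref{thm}, let $(u,v)$ be radial solutions of (\ref{sys}) with positive components, defined for a sequence $g\to+\infty$. Suppose that they satisfy (\ref{global}), and that (\ref{inner}) holds for $|r-r_0|\leq(\ln g)g^{-1/4}$ with a constant $\xi$ in place of $\xi_0$. Then $\xi=\xi_0$.
\end{prop}

\begin{proof}
Let $\rho=\frac14\e\ln g$ and $\theta=ge^{-4s/\e}$. On $[r_0+\rho,b]$ consider $\mathcal L=-\Delta+gu^2+q(v)$. We have $\mathcal Lv=0$, and $\mathcal L\omega\geq1$ by (\ref{global}) and (\ref{omega}). On $[r_0+\rho,b-\rho]$, (\ref{global}) gives $u\geq c\rho$. So $gu^2\gg\e^{-2}$ and $\mathcal L\theta\geq0$ there. On $[b-\rho,b]$ the function $\theta$ is exponentially small, and $\mathcal L\theta\geq-1/g$. Since $\theta=1\geq v$ at $s=\rho$, the maximum principle gives $v\leq\theta+\omega/g$. Thus $v\leq3/g$ for $s\geq2\rho$. Similarly, $u\leq3/g$ for $s\leq-2\rho$.

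On $[r_+,b]$ both $u-w$ and $\Delta(u-w)$ are now $O(\e)$, so $(u-w)'(b)=O(\e)$. Hence $u$ has the Cauchy data of $u_{out}$ at $b$ for a bounded $\beta$. Likewise, $v$ has those of $v_{out}$ at $a$ for a bounded $\alpha$. Lemma \ref{lempoh} gives $\Theta=O(\e)$.

At $s=2\rho$, Lemma \ref{lemout} and (\ref{outexp}) give $u=\psi_0s+\e\beta y_0+O(\rho^2)$. At the same point, our hypothesis and (\ref{asym}) give $u=\psi_0s+\e(k-\psi_0\xi)+O(\rho^2)$. So $\Phi_1=O(\rho^2/\e)\to0$, and similarly $\Phi_3\to0$. Now (\ref{xibound}) yields $\xi=\xi_0$.
\end{proof}

For an example, take $N=1$, $\Omega=(-1,1)$ and $f(u)=h(u)=-u^3$. By scaling and symmetry, $w''=-w^3$ has an even solution with $w(0)<0$ whose first two positive zeros are $r_0=\frac13$ and $1$. We may take $y=w+(r-1)w'$ and $z=w+rw'$, so that
\[
(y_0,y_1)=\psi_0\big(-\tfrac23,2\big),\qquad (z_0,z_1)=\psi_0\big(\tfrac13,2\big).
\]
Then $y_1z_0-y_0z_1=2\psi_0^2\neq0$ and $y_0z_0\neq0$, so all three non-degeneracy conditions of \cite{CS} hold. However, $\xi_0=-k/(3\psi_0)\neq0$.

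\end{document}
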